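\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\Kf}{\mathfrak K}
\newcommand{\Cf}{\mathfrak C}
\newcommand{\cf}{\mathfrak c}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\oS}{\overline S}
\newcommand{\opi}{\overline\pi}
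\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tot}{tot}

\begin{document}

\title[Spin Higgs bundles over the whole Hitchin base]{Spectral data for spin Higgs bundles\\ over the whole Hitchin base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H60, Secondary 14H40, 14H70}

\begin{abstract}
Mukhopadhyay and Wentworth described the generic fibers of the Hitchin map for spin and twisted spin Higgs bundles. We extend their formula to every fiber, with its scheme structure. The spectral curve may be singular, reducible or nonreduced, and the Higgs field need not be regular. The Prym variety is replaced by a moduli space of square roots subject to local parity conditions, and the two-torsion of a Jacobian by mod $2$ homology. We also compute the symmetry group of every fiber from the Picard groups of the spectral curves. As a consequence, the twisted and untwisted fibers are isomorphic as stacks exactly when the spectral curve has a component of odd multiplicity.
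\end{abstract}

\maketitle

\section{Results}

Let $X$ be a compact connected Riemann surface of genus $g\geq2$. Fix $x_0\in X$ and $N\geq3$, and put $m=\lfloor N/2\rfloor$. We consider Higgs bundles for the special Clifford group $\SC(N)$, with Higgs field in $\mathfrak{so}(N)$ and with Clifford norm $\Ocal_X$ (sign $+$) or $\Ocal_X(x_0)$ (sign $-$). These are the spin and twisted spin Higgs bundles. The moduli spaces of semistable objects carry Hitchin maps
$$
h^\pm:\Mcal^\pm_{\Spin(N)}\lra\Bcal(N)\ .
$$
A point $b\in\Bcal(N)$ consists of sections $b_{2i}\in H^0(K_X^{2i})$, $1\leq i\leq m$, and, for $N$ even, a Pfaffian $p_m\in H^0(K_X^m)$ with $p_m^2=b_{2m}$. Set $P(y)=y^m+b_2y^{m-1}+\dots+b_{2m}$. The \emph{spectral curve} $\pi:S\to X$ is the scheme
\begin{equation}\label{eqn:S}
S=\begin{cases}
\{P(\lambda^2)=0\}\subset\tot(K_X)\ ,& N\text{ odd};\\
\{\lambda\eta=p_m,\ \eta^2+\lambda^{2m-2}+b_2\lambda^{2m-4}+\dots+b_{2m-2}=0\}\ ,& N\text{ even},
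\end{cases}
\end{equation}
where $(\lambda,\eta)\in\tot(K_X\oplus K_X^{m-1})$ in the even case. Changing the signs of $\lambda$ and $\eta$ defines an involution $\sigma$. The quotient is $\oS=\{P(y)=0\}\subset\tot(K_X^2)$, with maps $q:S\to\oS$ and $\opi:\oS\to X$. We write $J_2$ for the two-torsion of a Picard group.

For generic $b$ both curves are smooth. Mukhopadhyay and Wentworth \cite[Theorem 1.1]{MW} proved that $(h^\pm)^{-1}(b)$ is then a torsor over
\begin{equation}\label{eqn:MW}
K(S,\oS)\times_{J_2(\oS)}J_2(X)\ ,\qquad K(S,\oS)=\ker\big(\Nm_{S/\oS}:\Pic(S)\to\Pic(\oS)\big)\ .
\end{equation}
Our purpose is to remove the genericity hypothesis. The expression \eqref{eqn:MW} describes both the fiber and its group of symmetries. For special $b$ these are different objects, and we determine both.

We start with the fiber. Consider an orthogonal Higgs bundle over $b$, and delete from $X$ the finitely many points where the multiplicities of its eigenvalues jump. The determinants of the generalized eigenspaces with nonzero eigenvalue, suitably normalized, form a line bundle $L$ with $L\otimes\sigma^*L\simeq\Ocal$. A \emph{root} is a square root $M$ of $L$ with the same property. If $b_{2m}\equiv0$, a root has one further constituent, attached to the eigenvalue zero (Section \ref{sec:roots}). At each deleted point $s\in\oS$ a root has a \emph{parity} $\epsilon_s(M)\in\ZZ/2$, given by the relative position of two lattices (see \eqref{eqn:lattice}). Fix $s_0\in\oS$ over $x_0$. A root has type $+$ if all its parities vanish, and type $-$ if only $\epsilon_{s_0}$ is nonzero.

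Let $K^\pm(b)$ be the moduli space of semistable orthogonal Higgs bundles over $b$ equipped with a root of type $\pm$. Homology will always have coefficients in $\ZZ/2$. The group $H_1(\oS)$ acts on $J_2(X)=H_1(X)$ through $\opi_*$.

\begin{theorem}[{\sc Spectral Data}]\label{thm:main}
Let $b\in\Bcal(N)$ be arbitrary.
\begin{enumerate}
\item $K^\pm(b)$ is a projective scheme with an action of $H_1(\oS)$, and there is an isomorphism of schemes
$$
(h^\pm)^{-1}(b)\simeq K^\pm(b)\times_{H_1(\oS)}J_2(X)\ .
$$
\item $K^\pm(b)$ is connected if $\sigma$ has a fixed point, in particular if $N$ is odd. Otherwise it has at most two components.
\item For generic $b$ we have $K^+(b)=K(S,\oS)$, the space $K^-(b)$ is a torsor over this group, and {\rm(1)} becomes \eqref{eqn:MW}.
\end{enumerate}
\end{theorem}

Part (1) has a version for stacks, with no stability condition (Proposition \ref{prop:stack}). The passage from $J_2(\oS)$ to its dual $H_1(\oS)$ matters. If $\oS$ is irreducible and has nodes, the natural map $J_2(\oS)\to H_1(\oS)$ factors through the normalization and is not onto. For $N$ odd, part (2) shows that the whole of $H_1(\oS)$ occurs as monodromy.

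We turn to the symmetries. For $N$ even let $Z\subset X$ be the set of common zeros of $b_{2m-2}$ and $p_m$, which is the image of the fixed locus of $\sigma$. For $N$ odd put $Z=\emptyset$. If $Z$ is finite and $z\in Z$, a general linear combination of $\lambda$ and $\eta$ (in a local trivialization of $K_X$) cuts out a Cartier divisor $D_z$ supported at the fixed point over $z$. Its degree turns out to be even, and we set $\delta_z=(\Ocal_S(D_z),\Ocal_X(-\frac12\pi_*D_z))$. For $\Lambda\in\Pic(X)$ define
\begin{equation}\label{eqn:A}
A_\Lambda(b)=
\frac{\{(M,\ell)\in\Pic(S)\times\Pic(X)\mid \Nm_{S/X}M\otimes\ell^2\simeq\Lambda\}}
{\big\langle\,(q^*\xi,\Nm_{\oS/X}\xi^{-1}),\ \delta_z\ \big|\ \xi\in\Pic(\oS),\ z\in Z\,\big\rangle}\ .
\end{equation}
In the remaining case $Z=X$, omit the $\delta_z$, add a third entry $\alpha\in J_2(X)$, and require $\Nm_{S/X}M\otimes\ell^2\otimes\alpha^m\simeq\Lambda$. Put $A(b)=A_{\Ocal_X}(b)$. A Higgs bundle is \emph{regular} if the centralizer of its Higgs field in $\mathfrak{so}(N)$ has dimension $m$ at every point of $X$.

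\begin{theorem}[{\sc Symmetries}]\label{thm:group}
For every $b\in\Bcal(N)$, the group $A(b)$ acts on the isomorphism classes of all (not necessarily semistable) Clifford Higgs bundles over $b$ with norm $\Lambda$. The regular ones are parametrized, equivariantly, by $A_\Lambda(b)$. In particular, if they exist they form a torsor over $A(b)$.
\end{theorem}

When $Z=\emptyset$ the map $q$ is flat, so \eqref{eqn:MW} is still defined. It need not be the full symmetry group.

\begin{corollary}\label{cor:index}
Suppose $Z=\emptyset$. Let $k_1,\dots,k_r$ be the multiplicities of the irreducible components of $\oS$ other than the zero section. Then \eqref{eqn:MW} is a subgroup of $A(b)$, of index $2^{r-1}$ if some $k_i$ is odd, and of index $2^r$ otherwise.
\end{corollary}

By \cite{MW}, the generic twisted and untwisted fibers are isomorphic. The next result gives the exact range of this statement for the stacks $\Mf^\pm_{\Spin}(b)$ of all Higgs bundles over $b$.

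\begin{corollary}\label{cor:twist}
The stacks $\Mf^+_{\Spin}(b)$ and $\Mf^-_{\Spin}(b)$ are isomorphic if and only if $S$ has an irreducible component of odd multiplicity. If there is no such component, $\Mf^-_{\Spin}(b)$ is nowhere reduced.
\end{corollary}

Generic orthogonal spectral data are due to Hitchin \cite{Hi87,Hi07}. For any reductive group, Donagi--Gaitsgory \cite{DG} and Ng\^o \cite{Ngo} describe the regular part of a fiber by torsors under the regular centralizer, which they express through the cameral cover. Theorem \ref{thm:group} rests on that framework, and its new content is the presentation \eqref{eqn:A}. Fr\"uh \cite{Fr} treats Higgs fields with centralizers of constant dimension. Singular orthogonal fibers are studied by Bradlow--Branco--Schaposnik \cite{BBS}, by Horn \cite{Ho} for $N$ odd and $\oS$ smooth, and by Hameister--Ng\^o \cite{HN}, from whom we take the model \eqref{eqn:S} and the companion bundle. For $N=3,4,6$ the spin groups are of type $A$, where much is known about singular fibers \cite{Sch,GO,HP}. We know of no earlier description of the singular spin fibers for general $N$.

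The proof of Theorem \ref{thm:main} goes as follows. In \cite{MW} a spin structure is carried across the fiber by Hecke transformations. These preserve the generic Jordan type of the Higgs field, so in general they do not reach the whole fiber. We instead put a spin structure on each eigenspace separately and multiply them. Over a field, this is the principle behind the corestriction formula for Clifford invariants of Brusamarello, Chuard-Koulmann and Morales \cite{BCM}. Where eigenvalues collide, only the sum of the colliding eigenspaces extends. This imposes one condition at each point of $\oS$, however many branches pass through it, and these are the conditions for a mod $2$ chain to be a cycle. Hecke transformations, used as in \cite{MW}, then compute the monodromy. Theorem \ref{thm:group} and the corollaries are proved in Section \ref{sec:sym}.

\section{Preliminaries}

\subsection{Clifford bundles}\label{sec:clifford}
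Let $\rho:\SC(N)\to\SO(N)$ be the projection and $Q:\SC(N)\to\CC^\times$ the Clifford norm. The kernel of $\rho$ consists of the scalars, on which $Q(t)=t^2$. Hence $(\rho,Q)$ is an \'etale double cover of $\SO(N)\times\CC^\times$. A \emph{$\pm$-structure} on an oriented orthogonal bundle $V$ is a lift to $\SC(N)$ together with an isomorphism of its norm with $\Ocal_X$, respectively $\Ocal_X(x_0)$. It exists if and only if $w_2(V)=0$, respectively $w_2(V)=1$.

A $+$-structure is a spin structure. A $-$-structure is the same as a spin structure on $X\setminus\{x_0\}$ which does not extend over $x_0$. Indeed, near $x_0$ it differs from a spin structure by a square root of $\Ocal_X(x_0)$, and on the punctured disk this square root is the nontrivial double cover.

Let $E$ and $E_c$ be orthogonal bundles of the same rank, with a given isometry $\det E_c\simeq\det E$. The compatible isometries $E_c\to E$ form an $\SO(E_c)$-torsor. A \emph{relative spin structure} on $E$ is a lift of this torsor to $\Spin(E_c)$. Relative spin structures on the summands of an orthogonal sum induce one on the sum. This does not depend on an ordering, because the spin groups of the summands commute. If $E_c$ has a fixed spin structure, relative spin structures are just spin structures on $E$.

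All these structures are sections of $\mu_2$-gerbes. By the comparison theorem for finite coefficients we may handle them in the classical topology, also in families.

Finally, a Lagrangian subbundle $W$ of an oriented orthogonal bundle of even rank determines a Clifford lift $P_W$ with norm $(\det W)^{-1}$. This is because the stabilizer of a pure spinor in $\SC$ maps isomorphically onto the stabilizer in $\SO$ of the corresponding Lagrangian, and $Q$ restricts to the inverse of the determinant on that Lagrangian \cite{Ch}.

\subsection{The companion bundle}\label{sec:companion}
We recall a construction from \cite{HN}. Let $Y=S$ for $N$ even, and $Y=\{\lambda P(\lambda^2)=0\}\supset S$ for $N$ odd. Put $n=\lfloor(N-1)/2\rfloor$. Then $\pi_*\Ocal_Y$ is locally free of rank $N$, with basis $1,\lambda,\dots,\lambda^{2n}$, together with $\eta$ if $N$ is even. Define
$$
V_c=\pi_*\Ocal_Y\otimes K_X^n\ ,\qquad \Phi_c=\lambda\ ,\qquad
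(u,v)=\text{coefficient of $\lambda^{2n}$ in $u\,\sigma(v)$}\ .
$$
Locally on $X$, all of this is pulled back from the affine space $\cf$ of coefficients.

The form is symmetric and $\Phi_c$ is skew. At $b=0$ the nonzero pairings are $(\lambda^i,\lambda^{2n-i})=\pm1$ and $(\eta,\eta)=1$. The Gram determinant has weight zero on $\cf$, so it is a nonzero constant. For $N$ even we orient $V_c$ so that $\Pf(\Phi_c)=p_m$, and for $N$ odd we choose either orientation. At $b=0$ the bundle $V_c$ is the sum of the hyperbolic planes $K_X^i\oplus K_X^{-i}$, $1\leq i\leq n$, and a trivial bundle. By continuity $w_2(V_c)=0$ for all $b$, and we fix a spin structure on $V_c$. Note also that $S$ and $\oS$ are connected, because $\pi_*\Ocal_S$ is the sum of $\Ocal_X$ and negative line bundles.

Let $J$ be the group scheme over $X$ of automorphisms of the $\SO(N)$-Higgs bundle $(V_c,\Phi_c)$. A unit $u$ on $S$ defines a unit $u/\sigma(u)$ on $Y$. For $N$ odd, one first lifts $u$ locally to a unit on $Y$. Two lifts differ by a factor $1+aP(\lambda^2)$ with $a\in\Ocal_X$, which is $\sigma$-invariant.

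\begin{lemma}\label{lem:J}
The Higgs field $\Phi_c$ is regular. There is a sequence, exact in the \'etale topology also after any base change,
$$
1\lra\opi_*\Ocal_{\oS}^\times\lra\pi_*\Ocal_S^\times\xrightarrow{\ u/\sigma(u)\ }J\lra(\ZZ/2)_Z\lra1\ .
$$
\end{lemma}

\begin{proof}
For $N$ even, let $\Psi(\Phi)=\Pf(\Phi)\Phi^{-1}$. This is a polynomial, $\SO(N)$-equivariant function of $\Phi$. We have $\Psi(\Phi_c)=\eta$, since this holds on the dense subset $p_m\neq0$ of $\cf$. Thus for either parity of $N$, the elements of $J$ are $\Ocal_Y$-linear, and
$$
J=\{w\in\pi_*\Ocal_Y\mid w\,\sigma(w)=1,\ \det w=1\}\ .
$$
Its Lie algebra consists of the anti-invariant functions and has rank $m$. So $\Phi_c$ is regular.

A fiber of $Y\to X$ contains at most one fixed point of $\sigma$, whose multiplicity is congruent to $N$ mod $2$. There $w$ takes the value $\pm1$, while the other points of the fiber contribute $1$ to $\det w$. For $N$ odd the value is therefore $1$. For $N$ even it defines the map to $(\ZZ/2)_Z$, which is onto since $-1\in J$.

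Let $w$ be in the kernel of this map. For any function $a$, the function $u=a+w\sigma(a)$ satisfies $u=w\sigma(u)$. Its value at a fixed point is $2a$, and at any other point it involves two independent values of $a$. So $u$ is a unit along a given fiber for general $a$. Exactness at the remaining places is clear.
\end{proof}

By Kostant \cite{Ko}, the map $\chi:\mathfrak{so}(N)\to\cf$ is a submersion exactly at the regular elements, and these form one orbit in each fiber. Hence a Higgs bundle over $b$ is regular if and only if it is \'etale locally isomorphic to $(V_c,\Phi_c)$.

\subsection{The orthogonal Hitchin map}\label{sec:hitchin}
Let $\Mf^\pm_{\SO}(b)$ be the fiber over $b$ in the stack of $\SO(N)$-Higgs bundles with $w_2=0$, respectively $w_2=1$. An object of $\Mf^\pm_{\Spin}(b)$ is an object of $\Mf^\pm_{\SO}(b)$ with a $\pm$-structure. In both cases, semistability means that all $\Phi$-invariant isotropic subbundles have degree $\leq0$. We use the following known facts.
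\begin{enumerate}
\item[(a)] The Hitchin map of the stack is flat, with fibers of dimension $d=(g-1)\dim\SO(N)=\dim\Bcal(N)$ \cite{Gi}. On the moduli space of semistable objects it is projective \cite{Fa}.
\item[(b)] For generic $b$, the curves $S$ and $\oS$ are smooth, $Z=\emptyset$, and $\Mf^\pm_{\SO}(b)$ is irreducible and consists of regular stable Higgs bundles \cite{Hi87,Hi07}.
\item[(c)] The moduli spaces, being GIT quotients, are good moduli spaces of the semistable stacks. A good moduli space $f:\mathfrak X\to\mathcal X$ commutes with base change on $\mathcal X$, and for a sheaf of algebras $\mathcal A$ on $\mathfrak X$ the good moduli space of $\operatorname{Spec}\mathcal A$ is $\operatorname{Spec}f_*\mathcal A$ \cite{Al}.
\end{enumerate}
By (a) and (b), the moduli spaces $\Mcal^\pm_{\SO(N)}$ are irreducible. Stein factorization then shows that all their Hitchin fibers are connected. We also need the following standard observation (cf.\ \cite{BR}).

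\begin{lemma}\label{lem:smooth}
A smooth point of $\Mf^\pm_{\Spin}(b)$ is a regular Higgs bundle.
\end{lemma}

\begin{proof}
Let $\mathbb H^i$ be the hypercohomology of the deformation complex. By Riemann--Roch, $\dim\mathbb H^1-\dim\mathbb H^0\geq2d$. At a smooth point, (a) gives $\dim\ker(dh)-\dim\mathbb H^0=d$. So $dh:\mathbb H^1\to\Bcal(N)$ is onto. For $x\in X$ the evaluation map $\Bcal(N)\to\cf$ is onto, and its composition with $dh$ takes values in the image of $d\chi$ at $\Phi(x)$. Hence $\Phi(x)$ is regular.
\end{proof}

\subsection{Hecke transformations}\label{sec:hecke}
Let $\tau\subset V_x$ be an isotropic line. Let $V^\flat\subset V$ be the sheaf of sections orthogonal to $\tau$ at $x$, and let $V^\sharp\supset V$ be its dual. Then $V^\sharp/V^\flat$ is a hyperbolic plane, and $V/V^\flat$ is one of its two isotropic lines. The preimage of the other is Abe's transform $V^\tau$ \cite{Abe}, an oriented orthogonal bundle equal to $V$ away from $x$. The construction works in families.

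If $\tau$ is $\Phi$-invariant, then $\Phi$ acts on the plane by a skew endomorphism, which preserves both isotropic lines. So $\Phi$ is a Higgs field on $V^\tau$, with the same invariants. Passing from $V$ to $V^\tau$ raises the degree of a subbundle by at most one.

\section{Spin structures from singular spectral data}

\subsection{Roots}\label{sec:roots}
Fix $b$. Choose a finite set $B\subset X$ containing $x_0$, such that the characteristic polynomial $\lambda^{N-2m}P(\lambda^2)$ has a constant number of distinct zeros over $X^\circ=X\setminus B$. Let $\Sigma=\opi^{-1}(B)$, and give $\oS^\circ=\oS\setminus\Sigma$ the reduced structure. It is an affine curve, \'etale over $X^\circ$. Write $\oS^\circ=\oS'\sqcup X_0$, where $y\neq0$ on $\oS'$. Here $X_0$ is the zero section over $X^\circ$ if $b_{2m}\equiv0$, and is empty otherwise. Let $S'\to\oS'$ be the \'etale double cover $\lambda^2=y$.

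Let $(V,\Phi)$ be an orthogonal Higgs bundle over $b$, or a family of these parametrized by a scheme. By the Cayley--Hamilton theorem, the generalized eigenspaces of $\Phi^2$ form an orthogonal bundle $E$ on $\oS^\circ$, and those of $\Phi$ form a vector bundle $F$ on $S'$. The bundle $F$ is dual to $\sigma^*F$, and $E=q_*F$ over $\oS'$. Over $X^\circ$ we have $V=\opi_*E$, except that the line $\ker\Phi$ is an additional summand when $N$ is odd and $X_0=\emptyset$. The same notation with a subscript $c$ refers to $V_c$. Put
$$
L=\det F\otimes(\det F_c)^{-1}\ .
$$
This line bundle on $S'$ is \emph{hermitian}, meaning that $\Nm_{S'/\oS'}L$ is trivialized.

Call a local isometry $V_c\to V$ over $X^\circ$ \emph{adapted} if it preserves the orientation and the generalized eigenspace of each eigenvalue. Adapted isometries exist locally. If $0$ is an eigenvalue, the orientation can be corrected on its eigenspace. If not, it is automatically preserved, because $\Pf\Phi=\Pf\Phi_c\neq0$.

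An element of $\GL(F_c)$ has determinant one on $F_c\oplus F_c^*$. So the components of an adapted isometry can be varied independently, and they determine an isometry $\det E_c\simeq\det E$. More precisely, let $U$ be the group scheme on $\oS^\circ$ which is the unitary group of $F_c$ on $\oS'$ (locally $\GL(F_c)$), and is $\SO(E_c)$ on $X_0$. Then the sheaf of adapted isometries is $\opi_*\Tcal$ for a $U$-torsor $\Tcal$. Let $\widetilde U$ be the preimage of $U$ in $\Spin(E_c)$.

\begin{definition}
A \emph{root} of $(V,\Phi)$ is a lift $M$ of $\Tcal$ to a $\widetilde U$-torsor.
\end{definition}

The preimage of $\GL(k)$ in $\Spin(2k)$ is the connected double cover $\{(u,t)\mid t^2=\det u\}$. Hence \emph{over $\oS'$ a root is a hermitian line bundle $M$ on $S'$ with an isometry $M^2\simeq L$}. This is the whole root unless $b_{2m}\equiv0$.

Over $X_0$ a root is a relative spin structure on the summand $V_0=E|_{X_0}$, where $\Phi$ is nilpotent. For an individual Higgs bundle this too is a square root of a line bundle, though only after an auxiliary choice. For $b=0$, where the fiber contains all semistable orthogonal bundles, the next proposition is all that Theorem \ref{thm:main}(1) has to say.

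\begin{proposition}\label{prop:zero}
Let $V_{c,0}^-$ denote $V_{c,0}$ with its form negated. The Higgs bundle $V_0\perp V_{c,0}^-$ has an invariant Lagrangian subbundle $W$. For any such $W$, roots over $X_0$ are equivalent to square roots of $\det W\otimes(\det V_{c,0})^{-1}$.
\end{proposition}

\begin{proof}
By Tsen's theorem, quadratic forms over $\CC(X)$ are classified by rank and discriminant. So the generic fiber of $V_0\perp V_{c,0}^-$ is hyperbolic. Let $I$ be a maximal invariant isotropic subspace of it. Then $I^\perp/I$ is hyperbolic and carries a nilpotent skew endomorphism. If this endomorphism were nonzero, the image of its last nonzero power would be invariant and isotropic, contradicting maximality. So it is zero, and maximality now forces $I^\perp=I$. Let $W$ be the subbundle with generic fiber $I$.

By Section \ref{sec:clifford}, the diagonal of $V_{c,0}\perp V_{c,0}^-$ gives a Clifford lift with norm $(\det V_{c,0})^{-1}$. Twisting it by a root gives a Clifford lift of $V_0\perp V_{c,0}^-$ with the same norm. The latter is $P_W\otimes\ell$ for a line bundle $\ell$ with $\ell^2\simeq\det W\otimes(\det V_{c,0})^{-1}$. This construction is a morphism of $\mu_2$-gerbes, hence an equivalence.
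\end{proof}

Roots of a Higgs bundle exist because $H^2(\oS^\circ,\ZZ/2)=0$, and their isomorphism classes form a torsor over $H^1(\oS^\circ,\ZZ/2)$. Multiplication $\opi_*\widetilde U\to\Spin(V_c)$ turns a root $M$ into a spin structure $P_M$ on $V|_{X^\circ}$. For a $\mu_2$-torsor $\alpha$ on $\oS^\circ$ we have
\begin{equation}\label{eqn:equivariance}
P_{M\otimes\alpha}\simeq P_M\otimes\Nm_{\oS^\circ/X^\circ}\alpha\ .
\end{equation}

\subsection{Parities}
Let $s\in\Sigma$ lie over $x\in B$, and let $\Delta$ be a small disk about $x$, with coordinate $z$. The generalized eigenspaces of $\Phi^2$ for the eigenvalues close to $y(s)$ add up to an orthogonal summand $V_s$ of $V$, defined \emph{over all of $\Delta$}. Adapted isometries identify $\det V_{c,s}$ with $\det V_s$ over the punctured disk $\Delta^*$. This identification extends to $\Delta$, being a section of an unramified double cover of $\Delta$.

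The restriction of a root $M$ to the branches through $s$ induces a relative spin structure on $V_s|_{\Delta^*}$. There are two such structures up to isomorphism, and exactly one extends to $\Delta$. Set $\epsilon_s(M)=0$ if the induced structure extends, and $\epsilon_s(M)=1$ otherwise. This number is locally constant in families.

To compute it, trivialize $M$ on the formal punctured branches at $s$. This is possible by Steinberg's theorem, since $\widetilde U$ has connected fibers. The trivialization gives an isometry $\phi:V_{c,s}\to V_s$ over $\CC((z))$. (Over $\oS'$, a trivialization amounts to a section $e$ of the line bundle $M$ of norm one and a unitary isomorphism $F_c\to F$ of determinant $e^2$.) Regarding $V_s$ and $V_{c,s}$ as $\CC[[z]]$-lattices, we have
\begin{equation}\label{eqn:lattice}
\epsilon_s(M)\equiv\dim_\CC\frac{V_s}{V_s\cap\phi(V_{c,s})}\pmod 2\ .
\end{equation}
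Indeed, by the Cartan decomposition there are frames in which $\phi$ is diagonal, with entries $z^{\pm a_i}$ and possibly one entry $1$. The structure extends if and only if this element lifts to the spin group over $\CC((z))$, that is, if and only if $\sum a_i$ is even. The dimension in \eqref{eqn:lattice} is $\sum|a_i|$.

For $\alpha\in H^1(\oS^\circ,\ZZ/2)$, let $\partial_s\alpha$ be the sum of its monodromies around the punctures at $s$. Applying \eqref{eqn:equivariance} to $V_s$ gives
\begin{equation}\label{eqn:boundary}
\epsilon_s(M\otimes\alpha)=\epsilon_s(M)+\partial_s\alpha\ .
\end{equation}
Since $V|_\Delta$ is the sum of the $V_s$ and at most one further line, we also have
\begin{equation}\label{eqn:sum}
P_M\text{ extends over }x\iff\sum_{\opi(s)=x}\epsilon_s(M)=0\ .
\end{equation}
Roots of type $\pm$ are now defined as in Section 1. They do not depend on the choice of $B$: above a point added to $B$, the condition $\epsilon_s(M)=0$ says that $M$ extends over $s$.

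\begin{proposition}\label{prop:torsor}
Let $(V,\Phi)\in\Mf^\pm_{\SO}(b)$. The isomorphism classes of its roots of type $\pm$ form a torsor over $H_1(\oS)$. For such a root, $P_M$ extends uniquely to a $\pm$-structure on $V$. The map $M\mapsto P_M$ is equivariant with respect to $\opi_*:H_1(\oS)\to J_2(X)$.
\end{proposition}

\begin{proof}
Poincar\'e duality on the smooth curve $\oS^\circ$ gives $H^1(\oS^\circ,\ZZ/2)\simeq H_1(\oS,\Sigma)$. It carries $\partial=(\partial_s)$ to the boundary map, and the norm to $\opi_*$. As $\oS$ is connected, the exact sequence of the pair is
\begin{equation}\label{eqn:pair}
0\lra H_1(\oS)\lra H^1(\oS^\circ,\ZZ/2)\stackrel{\partial}{\lra}(\ZZ/2)^\Sigma\xrightarrow{\ \rm sum\ }\ZZ/2\lra0\ .
\end{equation}
Take any root $M$. The number of points over which $P_M$ fails to extend is congruent to $w_2(V)$. So \eqref{eqn:sum} gives $\sum_s\epsilon_s(M)=w_2(V)$. By \eqref{eqn:boundary} and \eqref{eqn:pair}, some $M\otimes\alpha$ has type $\pm$, and $\alpha$ is unique up to $H_1(\oS)$. The remaining assertions follow from \eqref{eqn:sum}, the description of $-$-structures in Section \ref{sec:clifford}, and \eqref{eqn:equivariance}.
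\end{proof}

Consider now a family in $\Mf^\pm_{\SO}(b)$ parametrized by a scheme $T$ of finite type, possibly nonreduced. Over a contractible open set $T'\subset T$, restriction from $\oS^\circ\times T'$ to any one fiber is an equivalence on roots, and the parities are constant. So the isomorphism classes of roots of type $\pm$ form a principal $H_1(\oS)$-covering of $T$. By the Riemann existence theorem it is a finite \'etale $T$-scheme. These coverings are compatible with base change, and they define a principal $H_1(\oS)$-covering of stacks
$$
\Kf^\pm(b)\lra\Mf^\pm_{\SO}(b)\ .
$$
In the same way, the isomorphism classes of $\pm$-structures form a principal $J_2(X)$-covering $\Cf^\pm(b)\to\Mf^\pm_{\SO}(b)$.

\begin{proposition}\label{prop:stack}
The stack $\Mf^\pm_{\Spin}(b)$ is a $\mu_2$-gerbe over
$$
\Cf^\pm(b)\simeq\Kf^\pm(b)\times_{H_1(\oS)}J_2(X)\ .
$$
\end{proposition}

\begin{proof}
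The automorphism group of a $\pm$-structure on a fixed $V$ is $\mu_2$, so $\Mf^\pm_{\Spin}(b)\to\Cf^\pm(b)$ is a $\mu_2$-gerbe. The construction of $P_M$ works in families. By Proposition \ref{prop:torsor}, the rule $(M,\ell)\mapsto P_M\otimes\ell$ defines a morphism of principal $J_2(X)$-coverings from the right hand side to $\Cf^\pm(b)$. Any such morphism is an isomorphism.
\end{proof}

\subsection{Monodromy along Hecke transformations}

\begin{proposition}\label{prop:monodromy}
There is a connected family of semistable objects of $\Mf^\pm_{\SO}(b)$ over which the monodromy group of $\Kf^\pm(b)$ is $q_*H_1(S)$.
\end{proposition}

\begin{proof}
Let $t\in S$ and $x=\pi(t)$. In $V_{c,x}\simeq\Ocal_{Y_x}$, let $\tau_t$ be the line orthogonal to the maximal ideal $\mathfrak m_{\sigma(t)}$. It is killed by $\mathfrak m_t$, so it is an eigenline of $\Phi_c$ with eigenvalue $\lambda(t)$. Moreover $\tau_t\subset\mathfrak m_{\sigma(t)}$. This is clear if $t\neq\sigma(t)$, and otherwise it holds because $t$ is a multiple point of $Y_x$. Thus $\tau_t$ is isotropic, and the transforms $V^t=V_c^{\tau_t}$ form a family in $\Mf^-_{\SO}(b)$ parametrized by $S_{\rm red}$.

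For the sign $+$, transform in addition at a fixed general point $t_1$, and let $t$ avoid the fiber of $\pi$ through $t_1$. Removing these finitely many smooth points leaves a connected curve whose first homology surjects onto $H_1(S)$.

To check semistability, it suffices by Section \ref{sec:hecke} to show that a nonzero invariant isotropic subbundle $I\subset V_c$ has degree at most $-2$. Rescaling $b$ to $0$ and using properness of the Quot scheme, we may assume $b=0$. Then $I$ meets $\ker\Phi_c$, whose only isotropic line is spanned by $\lambda^{2n}$. So $I$ contains the summand $K_X^{-n}$. If a vector $v$ has lowest term $\lambda^j$ with $j<n$, then $(v,\lambda^{2n-2j}v)\neq0$. So $I$ lies in the sum of the summands of nonpositive degree. Hence $\deg I\leq-n(2g-2)\leq-2$.

We compute the monodromy for the sign $-$. For the sign $+$, replace $s_0$ by $q(t_1)$. Away from $\pi(t)$ we have $V^t=V_c$, so there $V^t$ has a trivial root. By \eqref{eqn:lattice}, its only nonzero parity is at $q(t)$. By \eqref{eqn:boundary}, the roots of type $-$ are its twists by mod $2$ one-chains $\alpha_t$ on $\oS$ with $\partial\alpha_t=q(t)+s_0$, taken modulo boundaries.

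Let $t$ move along a short path from $t'$ to $t''$, lying over the interior of a small closed disk $\Delta$ centered at $\pi(t')$. The family is constant outside $\Delta$. In a continuous family of roots, the image of $\alpha_t$ in $H_1(\oS,\Sigma\cup\opi^{-1}\Delta)$ is therefore constant. The components of $\Sigma\cup\opi^{-1}\Delta$ are contractible, so $\alpha_{t''}$ is the sum of $\alpha_{t'}$ and the image of the path under $q$. It follows that the monodromy along a loop $c$ is $q_*[c]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The stack $\Kf^\pm(b)$ is finite over $\Mf^\pm_{\SO}(b)$. By Section \ref{sec:hitchin}(c), its semistable part has a good moduli space, which is by definition $K^\pm(b)$. It is finite over the orthogonal Hitchin fiber, hence projective. Likewise, $(h^\pm)^{-1}(b)$ is the good moduli space of the semistable part of $\Mf^\pm_{\Spin}(b)$. A $\mu_2$-gerbe does not change the good moduli space, and direct images commute with taking invariants under a finite group. So (1) follows from Proposition \ref{prop:stack}.

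The quotient $K^\pm(b)/H_1(\oS)$ is the orthogonal Hitchin fiber, which is connected. So $H_1(\oS)$ permutes the components of $K^\pm(b)$ transitively. By Proposition \ref{prop:monodromy}, the stabilizer contains $q_*H_1(S)$. If $\sigma$ has a fixed point, every loop in $\oS$ based at its image lifts to a loop in $S$, and $q_*$ is onto. Otherwise $q$ is an unramified double cover, and the image of $q_*$ has index at most two. This proves (2).

Now let $b$ be generic. By Section \ref{sec:hitchin}(b) and Lemma \ref{lem:J}, orthogonal Higgs bundles over $b$ are the same as torsors on $\oS$ under $G=q_*\Ocal_S^\times/\Ocal_{\oS}^\times$. Let $G_1\subset q_*\Ocal_S^\times$ be the kernel of the norm. The natural map $G_1\to G$ is onto, with kernel $\mu_2$. Over $\oS^\circ$ it is the cover $\widetilde U\to U$, because $u/\sigma(u)=u^2$ on $G_1$. So roots are lifts to $G_1$ over $\oS^\circ$.

If such a lift extends over $s$, a trivialization at $s$ gives an isomorphism of lattices $\phi$, and $\epsilon_s=0$ by \eqref{eqn:lattice}. By \eqref{eqn:boundary}, a lift that does not extend has $\epsilon_s=1$. Hence Higgs bundles with a root of type $+$ are the same as $G_1$-torsors on $\oS$, also in families. These are line bundles on $S$ with trivialized norm, so $K^+(b)=K(S,\oS)$. The quotient of two roots of type $-$ has type $+$, so $K^-(b)$ is a torsor over this group. Finally, Poincar\'e duality identifies $H_1(\oS)$ with $J_2(\oS)$, acting through $q^*$, and identifies $\opi_*$ with $\Nm_{\oS/X}$. This proves (3). \qed

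\section{Symmetries}\label{sec:sym}

Let $\widehat J$ be the preimage of $J$ in $\SC(V_c)$. It is the automorphism group scheme of $(V_c,\Phi_c)$ as a Clifford Higgs bundle. Over a field and for distinct eigenvalues, the next lemma is the familiar description of the maximal tori of the Clifford group, used for example in \cite{AGHM}. We need it across the discriminant.

\begin{lemma}\label{lem:gamma}
There is a homomorphism $\gamma:\pi_*\Ocal_S^\times\to\widehat J$ with $\rho\gamma(u)=u/\sigma(u)$ and $Q\gamma(u)=\Nm_{S/X}u$. The maps $a\mapsto(a,\Nm_{\oS/X}a^{-1})$ and $(u,t)\mapsto t\gamma(u)$ give an exact sequence
\begin{equation}\label{eqn:Jhat}
1\lra\opi_*\Ocal_{\oS}^\times\lra\pi_*\Ocal_S^\times\times\Ocal_X^\times\lra\widehat J\lra(\ZZ/2)_Z\lra1\ .
\end{equation}
\end{lemma}

\begin{proof}
Work first over $\cf$. The group scheme $\mathcal U$ of units on $S$ is open in a vector bundle over $\cf$, so it is smooth and irreducible. We must lift $u\mapsto(u/\sigma(u),\Nm u)$ through the \'etale double cover $(\rho,Q)$.

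Over the geometric generic point of $\cf$, the group $\mathcal U$ is a torus with one coordinate for each of the $2m$ nonzero eigenvalues. A coordinate $t$ has norm $t$. It acts by $t$ on an isotropic eigenvector $e$, by $t^{-1}$ on the dual eigenvector $f$, and trivially on their orthogonal complement. Normalize so that $ef+fe=1$ in the Clifford algebra. Then $t\mapsto t\,ef+fe$ is a homomorphism with this action and this norm.

The resulting lift is unique, since a torus has no nontrivial homomorphism to $\mu_2$. It therefore descends to the generic point of $\cf$. A rational section of a finite \'etale cover of a normal variety is regular, so $\gamma$ extends to all of $\mathcal U$. It is a homomorphism by density. By uniqueness it is compatible with the scaling action on $\cf$, and so it globalizes over $X$.

If $a$ is $\sigma$-invariant, then $\gamma(a)$ is a scalar with square $(\Nm_{\oS/X}a)^2$. The scheme of invariant units over $\cf$ is connected, so $\gamma(a)=\Nm_{\oS/X}a$. Exactness now follows from Lemma \ref{lem:J}.
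\end{proof}

For $N$ even, let $\omega=i^me_1\cdots e_N$, where the $e_j$ form an oriented orthonormal frame. It is central in $\SC(N)$, and
$$
\rho(\omega)=-1\ ,\qquad\omega^2=1\ ,\qquad Q(\omega)=(-1)^m\ .
$$
Let $\widehat J^0\subset\widehat J$ be the image of the middle map in \eqref{eqn:Jhat}. Then $\widehat J$ equals $\widehat J^0$ for $N$ odd, and is generated by $\widehat J^0$ and $\omega$ for $N$ even. In particular it is commutative.

\begin{lemma}\label{lem:H1}
The fiber of $Q:H^1(X,\widehat J)\to\Pic(X)$ over $\Lambda$ is $A_\Lambda(b)$.
\end{lemma}

\begin{proof}
The maps $\pi$ and $\opi$ are finite, and $H^2(\oS,\Ocal^\times)=0$ because $\oS$ is a curve over $\CC$. So \eqref{eqn:Jhat} gives
$$
H^1(X,\widehat J^0)=\big(\Pic(S)\times\Pic(X)\big)\big/\{(q^*\xi,\Nm_{\oS/X}\xi^{-1})\}\ ,
$$
and $Q(M,\ell)=\Nm_{S/X}M\otimes\ell^2$. If $Z=X$, then $\widehat J=\widehat J^0\times\langle\omega\rangle$. The second factor contributes $\alpha\in J_2(X)$, with norm $\alpha^m$.

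If $Z$ is finite, then $H^1(X,\widehat J)$ is the cokernel of the connecting map $(\ZZ/2)^Z\to H^1(X,\widehat J^0)$. The generator at $z$ goes to the torsor with transition function $\omega$ on a punctured neighborhood of $z$. Let $u$ be the linear combination of $\lambda$ and $\eta$ defining $D_z$. Being general, it vanishes on no component of $S$, and at no point over $z$ other than the fixed point. So $u$ is a unit over a punctured neighborhood of $z$, where $u/\sigma(u)=-1$. Hence $\omega=t\gamma(u)$ for a rational function $t$ on $X$ with $t^2\Nm_{S/X}u=(-1)^m$. It follows that $\deg D_z=-2\operatorname{ord}_zt$ is even, and that the torsor has class $\delta_z^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
The regular Clifford Higgs bundles over $b$ are those locally isomorphic to $(V_c,\Phi_c)$ with its spin structure. They are therefore the same as $\widehat J$-torsors, and Lemma \ref{lem:H1} parametrizes them.

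For a reductive group, the identification of the regular centralizer with the centralizer over the regular set extends to a homomorphism over the whole Lie algebra \cite[Lemme 2.1.1]{Ngo}. Thus $\widehat J$ maps canonically to the automorphism sheaf of every Clifford Higgs bundle over $b$, compatibly with $Q$. Twisting by a $\widehat J$-torsor is then an automorphism of the stack of all these Higgs bundles. It multiplies the Clifford norm by the norm of the torsor. The torsors of trivial norm give the action of $A(b)$.
\end{proof}

For the corollaries we need a remark on degrees. Let $C$ be $S$ or $\oS$. The degrees of a line bundle on the reduced irreducible components of $C$ form its multidegree. Bundles of multidegree zero form a connected algebraic group, which is divisible. Take a general point of a component of multiplicity $k$. A local coordinate on $X$ cuts out a Cartier divisor supported at this point, which we call \emph{elementary}. It has degree one on that component, and its norm to $X$ has degree $k$. So all multidegrees occur, and the degree of $\Nm_{C/X}$ is the sum of the degrees weighted by the multiplicities.

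\begin{proof}[Proof of Corollary \ref{cor:index}]
Map \eqref{eqn:MW} to $A(b)$ by $(M,\ell)\mapsto[M,\ell]$. If $M=q^*\xi$ lies in $K(S,\oS)$, then $\xi\in J_2(\oS)$. So the map is injective. Its image is the kernel of
$$
A(b)\lra\Pic(\oS)/2\Pic(\oS)\ ,\qquad[M,\ell]\mapsto\Nm_{S/\oS}M\ ,
$$
because $\Nm_{S/\oS}M=\xi^2$ implies $M\otimes q^*\xi^{-1}\in K(S,\oS)$. The target is the group of multidegrees mod $2$.

The norm of an elementary divisor on $S$ is an elementary divisor on $\oS$, except along the zero section, where it is twice one. (As $Z=\emptyset$, the zero section can be a component only for $N$ odd.) A line bundle $M$ occurs in $A(b)$ if and only if $\deg\Nm_{S/X}M$ is even. Hence the image of the displayed map is $\{(d_i)\in(\ZZ/2)^r\mid\sum k_id_i=0\}$, which has the stated order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twist}]
The set $A_{\Ocal_X(x_0)}(b)$ is nonempty if and only if some $\Nm_{S/X}M$ has odd degree, that is, if and only if $S$ has a component of odd multiplicity. In that case, twisting by a $\widehat J$-torsor with norm $\Ocal_X(x_0)$ is an isomorphism $\Mf^+_{\Spin}(b)\simeq\Mf^-_{\Spin}(b)$.

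Otherwise $\Mf^-_{\Spin}(b)$ contains no regular Higgs bundle. By Lemma \ref{lem:smooth} it has no smooth point, so it is nowhere reduced. On the other hand, the regular locus of $\Mf^+_{\Spin}(b)$ is open and contains $(V_c,\Phi_c)$. It is the stack of torsors on a curve under the smooth group scheme $\widehat J\cap\ker Q$, and so it is smooth. The two stacks are therefore not isomorphic.
\end{proof}

\end{document}
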